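# One heat pulse determines the phonon reflection spectrum of a buried interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermoreflectance experiments seek the frequency-dependent reflection coefficient η(ω) of a buried interface. They heat the surface with a broadband pulse and record its temperature. The known uniqueness theorem uses infinitely many sources that concentrate in phonon frequency, direction and time. For the coupled two-layer phonon transport equation, we prove that one broadband pulse suffices. Its angular profile can be any positive non-integer power of the direction cosine, or an arbitrarily small perturbation of the isotropic profile. The result is global, holds at every Knudsen number and needs no knowledge of the substrate. It uses only the temperature after an arbitrarily late time. We also treat exactly isotropic pulses in two standard models. Finally, we prove that at small Knudsen number ε the whole measurement operator is determined, up to O(ε^{2N−4}), by 3N numbers attached to the interface.

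## 1. The problem and the results

### 1.1 The model

A transducer (layer 1, thickness $L_1=L>0$) lies on a substrate (layer 2, thickness $0\le L_2<\infty$). In each layer, $x\in[0,L_i]$ is the distance to the interface, and $\mu>0$ means motion away from it. Frequencies range over a Borel set $\Omega\subset(0,\infty)$.

Layer $i$ has a positive integrable heat capacity $\mathsf C_i(\omega)$, a group velocity $\nu_i(\omega)$ and a relaxation rate $\sigma_i=1/\tau_i(\omega)$. These are Borel functions with
$$0<\nu_-\le\nu_i\le\nu_+,\qquad 0<\sigma_i\le\sigma_+ .$$
With zero initial data and $A_i=2\int \mathsf C_i\sigma_i\,d\omega$, the equations are
$$\partial_tu_i+\mu\nu_i\partial_xu_i=\sigma_i(T_i-u_i),\qquad T_i=\frac1{A_i}\int_\Omega\int_{-1}^1\mathsf C_i\sigma_iu_i\,d\mu\,d\omega. \tag{1}$$

Put $w_i=\mathsf C_i\nu_i$. An *admissible interface* is a measurable function $\gamma$ with $0\le\gamma\le\min(w_1,w_2)$. Its reflection coefficient is $\eta=1-\gamma/w_1$. Set $g_{ii}=w_i-\gamma$ and $g_{12}=g_{21}=\gamma$. For $\mu\in(0,1]$ the boundary conditions are
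$$
\begin{gathered}
w_iu_i(t,0,\mu,\omega)=\sum_jg_{ij}u_j(t,0,-\mu,\omega),\\
u_1(t,L,-\mu,\omega)=\phi(t,\mu,\omega),\qquad u_2(t,L_2,-\mu,\omega)=0.
\end{gathered}\tag{2}
$$
One measures the surface temperature $\Theta(t)=T_1(t,L)$. For bounded $\phi$, iteration along characteristics gives a unique bounded solution, and $|u_i|\le\sup|\phi|$.

The system of Chen, Gamba, Li and Nair [1] at Knudsen number $\varepsilon$ is a case of (1)–(2). Divide their unknowns by $C_\omega$, their lengths by $\varepsilon$ and their times by $\varepsilon^2$, so that $L=1/\varepsilon$. The case $L_2=0$, in which transmitted phonons never return, is the model of their numerical stability experiments.

A *pulse* is a source
$$\phi=a(t)\,b(\omega)\,\varphi(\mu),$$
where $a\neq0$ is bounded with compact support and $b$ is bounded and positive. The choice $b=1$ is the equilibrium spectrum, which has no frequency selectivity.

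### 1.2 Previous results

Hua et al. [2] fitted spectral transmission coefficients to thermoreflectance data. Gamba, Li and Nair [3] formulated the reconstruction as an optimization problem.

The best uniqueness result I know is due to Li and Sun [4]: the operator $\phi\mapsto\Theta$ determines a continuous $\eta$. For each frequency, their proof uses a sequence of sources concentrating in $(t,\mu,\omega)$ and a detector concentrating at the ballistic return time. The paper [1] shows that this particular limiting measurement has sensitivity $O(e^{-c/\varepsilon})$. It does not estimate the other measurements.

Single-measurement theorems for interior coefficients of transport equations have been proved with Carleman estimates [5]. They need nonvanishing interior initial data and velocity-resolved observations. Loss of stability in the diffusive limit for interior coefficients is studied in [6, 7, 8].

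### 1.3 New results

Tildes refer to a second sample.

**Theorem 1 (one pulse).** *Let*
$$\varphi(\mu)=\varphi_0(\mu)+\sum_{l=1}^mc_l\mu^{\alpha_l},\qquad m\ge1, \tag{3}$$
*where $\varphi_0$ is a polynomial, $c_l\ne0$, and the $\alpha_l>0$ are non-integers, distinct modulo 1. Apply the same pulse with this profile to two samples with the same transducer. Their substrates and interfaces are arbitrary. If $\Theta(t)=\tilde\Theta(t)$ for all sufficiently large $t$, then*
$$\int_\Omega(\eta-\tilde\eta)\,b\,\mathsf C_1\,\nu_1^{-1-\alpha_l}\,\sigma_1^{k+1}\,d\omega=0\qquad(k\ge0,\ 1\le l\le m). \tag{4}$$
*In particular, if $\tau_1$ is injective, then $\eta=\tilde\eta$ almost everywhere.*

For example, one may take $b=1$ and $\varphi=1+\delta\sqrt\mu$ with any $\delta\neq0$. Injectivity of $\tau_1$ holds whenever the relaxation time strictly decreases with frequency. No regularity of $\eta$ is needed.

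**Corollary 2 (generic smooth pulses).** *Fix both layers and the functions $a,b$. Assume only that $\omega\mapsto(\nu_1,\tau_1)$ is injective. For $\varphi$ in a dense $G_\delta$ subset of $C^\infty[0,1]$, the map $\eta\mapsto\Theta$ is injective on all admissible interfaces.*

This hypothesis cannot be dropped. Suppose $b=1$ and $(\nu_2,\tau_2)$ is a function of $(\nu_1,\tau_1)$, as in [1]. Then, by (6)–(8) below, $\Theta$ depends on $\gamma$ only through the push-forward of $\gamma\,d\omega$ under $(\nu_1,\tau_1)$.

The exactly isotropic profile needs different arguments.

**Theorem 3 (isotropic pulses).** *Let $\varphi=1$ and let $\tau_1$ be injective. Suppose two samples have the same layers and $\Theta=\tilde\Theta$ for all sufficiently large times. Then $\eta=\tilde\eta$ almost everywhere in each of the following cases.*

*(a) $L_2=0$. Here $a$ and $b$ may be unknown and may differ between the two experiments.*

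*(b) (Coupled Debye model.) The pulses are the same, $b=1$, $L_2>0$ and $\mathsf C_1=\mathsf C_2$. The velocities are constant, and $\sigma_2=\rho\sigma_1$ for a constant $\rho$. The optical thicknesses differ: $L_1/\nu_1\ne\rho L_2/\nu_2$.*

The last theorem addresses the stability question of [1] for all measurements at once. Let $\Lambda^\varepsilon_\gamma:\phi\mapsto\Theta$ be the measurement operator for $L_1=1/\varepsilon$ and $L_2=\mathsf L/\varepsilon$, with $\mathsf L>0$ fixed. Use the operator norm from $L^1(\mathsf C_1d\mu\,d\omega;L^2(dt))$ to $L^2(dt)$. This norm allows sources that concentrate in frequency and direction, and it is unchanged by rescaling time.

**Theorem 4 (diffusive limit).** *Assume also that $\sigma_i\ge\sigma_->0$. There are a constant $C$ and real symmetric $2\times2$ matrices $Y_0(\gamma),Y_1(\gamma),\dots$, independent of $\varepsilon$ and continuous in $\gamma\in L^1$, with the following property. If $N\ge1$ and $Y_k(\gamma)=Y_k(\tilde\gamma)$ for $k<N$, then*
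$$\|\Lambda^\varepsilon_\gamma-\Lambda^\varepsilon_{\tilde\gamma}\|\le C\varepsilon^{-4}(CN\varepsilon)^{2N}\qquad(0<\varepsilon\le1). \tag{5}$$
*Consequently:*

*(i) Every continuous family of interfaces indexed by the sphere $S^{3N}$ contains an antipodal pair satisfying (5).*

*(ii) Suppose $w_2/w_1$ has a positive lower bound on some interval in $\Omega$. For each $n$ and all small $\varepsilon$, there are admissible $\eta,\tilde\eta$ in a fixed ball of $C^n$ with*
$$\|\eta-\tilde\eta\|_\infty\ge c\,\varepsilon^n,\qquad \|\Lambda^\varepsilon_\gamma-\Lambda^\varepsilon_{\tilde\gamma}\|\le e^{-c/\varepsilon}.$$

Thus one exact trace determines all of $\eta$. Yet at accuracy $O(\varepsilon^{2N-4})$, all experiments together see at most $3N$ numbers.

Two questions remain open here. One is uniqueness for an exactly isotropic pulse in the general coupled model. The other is a quantitative stability estimate for a single trace.

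**Idea of the proof.** We continue the Laplace transform $\hat\Theta(s)$ repeatedly around the segment $[-\sigma_+,0]$. Each turn changes the scattering operator by a fixed operator of rank at most two. So multiple scattering depends rationally on the number $n$ of turns. The power $\mu^\alpha$ contributes a factor $e^{2\pi i\alpha n}$, which can be separated from rational functions. The separated term depends on $\eta$ with no exponential damping across the film.

The logarithmic singularity of the slab kernel is classical in one-speed neutron transport [9]. I know of no earlier use of its monodromy in an inverse problem.

## 2. The integral equation and its continuation

### 2.1 Reduction to the temperature

Put $\kappa_i=\sigma_i/\nu_i$, $\lambda_i=(s+\sigma_i)/\nu_i$ and $E_p(\zeta)=\int_0^1\mu^{p-2}e^{-\zeta/\mu}d\mu$. Functions on the two layers are pairs $f=(f_1,f_2)$. We use the *bilinear* pairing $\langle f,f'\rangle=\sum_i\int f_if_i'\,dx$ and write $\top$ for its transpose. Let $A=\operatorname{diag}(A_1,A_2)$.

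After a Laplace transform in time, (1) reads $\lambda_i\hat u_i+\mu\partial_x\hat u_i=\kappa_i\hat T_i$. With $\phi_1=\phi$ and $\phi_2=0$, we get for $\mu>0$
$$\hat u_i(x,-\mu)=\hat\phi_ie^{-\lambda_i(L_i-x)/\mu}+\frac{\kappa_i}\mu\int_x^{L_i}e^{-\lambda_i(y-x)/\mu}\hat T_i(y)\,dy,$$
$$\hat u_i(x,\mu)=\hat u_i(0,\mu)e^{-\lambda_ix/\mu}+\frac{\kappa_i}\mu\int_0^xe^{-\lambda_i(x-y)/\mu}\hat T_i(y)\,dy.$$
Insert (2) and average. This gives $(A-K)\hat T=q$ at every point, where $K=K(s)$ has the symmetric kernel
$$K_{ij}(x,y)=\int\kappa_i\kappa_j\big[\delta_{ij}w_iE_1(\lambda_i|x-y|)+g_{ij}E_1(\lambda_ix+\lambda_jy)\big]d\omega \tag{6}$$
and
$$q_i(x)=\int\!\!\int_0^1\kappa_i\hat\phi\,\big[\delta_{i1}w_1e^{-\lambda_1(L-x)/\mu}+g_{i1}e^{-(\lambda_ix+\lambda_1L)/\mu}\big]d\mu\,d\omega. \tag{7}$$
We call the two terms in (6) the *direct* term and the *interface* term. Put $p_j(y)=K_{1j}(L,y)$. Whenever $A-K$ is invertible,
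$$A_1\hat\Theta=q_1(L)+\langle p,(A-K)^{-1}q\rangle. \tag{8}$$

For a pulse, $q=\hat a(s)\,Q[\Phi]$, where $\Phi(\zeta)=\int_0^1\varphi(\mu)e^{-\zeta/\mu}d\mu$ and
$$Q[F]_i(x)=\int b\,\kappa_i\big[\delta_{i1}w_1F(\lambda_1(L-x))+g_{i1}F(\lambda_ix+\lambda_1L)\big]d\omega.$$

### 2.2 Large real $s$

Let $s\to+\infty$ and put $\ell=s/(2\nu_+)$, so that $\lambda_i\ge2\ell$. We use
$$E_1(\zeta+\zeta')\le e^{-\zeta'}E_1(\zeta)\quad(\zeta,\zeta'>0),\qquad E_1\in L^1\cap L^2(0,\infty).$$
These facts show that $K$ has norm $O(1/s)$ on $L^1$, $L^2$ and $L^\infty$. They also give $\|K\|_{L^2\to L^\infty}\to0$ and $\|p\|_2\to0$. All these bounds are uniform in $\gamma$. Call a quantity *negligible* if it is $O(s^je^{-\ell L})$ for some $j$.

Let $K^\circ$ be the direct term of $K_{11}$. Put $p^\circ=K^\circ(L,\cdot)$ and $W^\circ=(A_1-K^\circ)^{-1}p^\circ$, both extended by zero to layer 2. These depend only on the transducer. The Neumann series shows that $W^\circ\ge0$.

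**Lemma 5.** *For bounded $f$,*
$$\langle p,(A-K)^{-1}f\rangle=\langle W^\circ,f\rangle+O(e^{-\ell L})\|f\|_\infty .$$

*Proof.* On $L^1((0,L),e^{\ell(L-x)}dx)$, the operator $K^\circ$ and the function $p^\circ$ have norm $O(1/s)$. Hence so does $W^\circ$. The interface terms of $K$ are at most $Ce^{-\ell y}E_1(\ell x)$. Therefore
$$p-(A-K)W^\circ=(p-p^\circ)+(K-K^\circ)W^\circ$$
is $O(e^{-\ell L})$ in $L^1$. Apply $(A-K)^{-1}$ and use its symmetry. ∎

### 2.3 Monodromy

Let $P$ send $v\in\mathbb C^2$ to the function equal to $v_i$ on layer $i$. Thus $P^\top f=(\int f_1,\int f_2)$. Define
$$M_{ij}=\int\kappa_i\kappa_j(\delta_{ij}w_i+g_{ij})\,d\omega.$$
This matrix is positive semidefinite, because $2w_i-\gamma\ge\gamma$. For large real $s$ set
$$R_z=(A-K+zPMP^\top)^{-1},\qquad \mathcal M_zf=f_1(L)+\langle p-zPMe_1,R_zf\rangle.$$
The inverse exists for $\operatorname{Re}z\ge0$, since $A-K$ is positive definite. The perturbation has finite rank, so $\mathcal M_zf$ is a **rational function of $z$**.

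The standard expansions [10, §8.19] give
$$
\begin{aligned}
E_{j+1}(\zeta)&=-\frac{(-\zeta)^j}{j!}\log\zeta+\text{entire}&&(j=0,1,\dots),\\
E_{\beta+1}(\zeta)&=\Gamma(-\beta)\zeta^\beta+\text{entire}&&(\beta\notin\mathbb Z).
\end{aligned}\tag{9}
$$
Take $\varphi$ as in (3), now allowing $m=0$, and put $\beta_l=1+\alpha_l$. Then
$$\Phi=\Phi_0+\sum_lc_l\Gamma(-\beta_l)\zeta^{\beta_l},\qquad \Phi_0=\Phi_1\log\zeta+\text{entire},$$
where $\Phi_1$ is a polynomial. Define
$$\mathcal F(s,z)=\mathcal M_zQ[\Phi_0+z\Phi_1].$$
This too is rational in $z$.

**Lemma 6.** *The function $v\mapsto A_1\hat\Theta(e^v)$ extends meromorphically from large real $v$ to the half-plane $\operatorname{Re}v>\log\sigma_+$. For large real $s$ and every $z\in2\pi i\mathbb Z$, its value at $v=\log s+z$ is*
$$\hat a(s)\Big(\mathcal F(s,z)+\sum_lc_l\Gamma(-\beta_l)\,e^{\alpha_lz}\,\mathcal M_zQ[\zeta^{\beta_l}]\Big). \tag{10}$$

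*Proof.* Every nonzero argument $\zeta$ in (6) and in $Q$ has the form $\theta(s+\bar\sigma)$. Here $0\le\bar\sigma\le\sigma_+$, the factor $\theta>0$ is comparable to the relevant path length, and neither depends on $s$. For $s=e^v$, define
$$\log\zeta=\log\theta+v+\operatorname{Log}(1+\bar\sigma e^{-v}).$$
This is holomorphic on the half-plane.

Logarithms of path lengths are square integrable. By (9), $K$ therefore extends as a holomorphic family of Hilbert–Schmidt operators. Likewise $p$ and $q$ extend holomorphically in $L^2$, and $q_1(L)$ extends holomorphically. Since $A-K$ is invertible for large real $v$, the analytic Fredholm theorem continues (8) meromorphically.

Replacing $v$ by $v+z$ fixes $s$ and adds $z$ to every logarithm. So $K$ becomes $K-zPMP^\top$ and $p$ becomes $p-zPMe_1$. Also $\Phi_0$ becomes $\Phi_0+z\Phi_1$, and $\zeta^{\beta_l}$ is multiplied by $e^{\alpha_lz}$. The entire function $\hat a$ is unchanged. This is (10). ∎

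If $\Theta=\tilde\Theta$ for large times, then $\hat\Theta-\hat{\tilde\Theta}$ is entire. Hence:

> $(*)$ For each large real $s$, the difference of the expressions (10) for the two samples is independent of $z\in2\pi i\mathbb Z$.

We shall also use the resolvent identity in the following form. Suppose two samples have the same layers and $zM=z\tilde M$. Put $U=R_zf$ and $W=\tilde R_z(\tilde p-zPMe_1)$. Then
$$\mathcal M_zf-\tilde{\mathcal M}_z\tilde f=(f-\tilde f)_1(L)+\langle p-\tilde p,U\rangle+\langle W,f-\tilde f\rangle+\langle W,(K-\tilde K)U\rangle. \tag{11}$$

## 3. Proofs of Theorem 1 and Corollary 2

**Proof of Theorem 1.** Fix a large real $s$ with $\hat a(s)\ne0$. Put $z=2\pi in$ in $(*)$ and clear denominators. We obtain polynomials $\pi_l$ such that
$$\pi_0(n)+\sum_l\pi_l(n)e^{2\pi i\alpha_ln}=0\qquad(n\in\mathbb Z).$$
The bases $1,e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_m}$ are distinct. Exponential-polynomial sequences with distinct bases are linearly independent, so every $\pi_l$ vanishes.

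Thus, for $\beta=\beta_l$, the rational functions $\mathcal M_zQ[\zeta^\beta]$ of the two samples coincide. At $z=0$ this gives
$$\mathcal M_0Q[\zeta^\beta]=\tilde{\mathcal M}_0\tilde Q[\zeta^\beta]. \tag{12}$$
The zeros of $\hat a$ are isolated, so (12) holds for all large real $s$.

Since $\zeta^\beta$ is homogeneous,
$$Q[\zeta^\beta]_1(x)=(L-x)^\beta\!\int b\,\mathsf C_1\sigma_1\lambda_1^\beta\,d\omega+(L+x)^\beta\!\int\eta\, b\,\mathsf C_1\sigma_1\lambda_1^\beta\,d\omega.$$
Moreover $Q[\zeta^\beta]=O(s^\beta)$ uniformly on both layers. Lemma 5 turns (12) into
$$\Big[(2L)^\beta+\int_0^LW^\circ(x)(L+x)^\beta dx\Big]\int(\eta-\tilde\eta)\,b\,\mathsf C_1\sigma_1\lambda_1^\beta\,d\omega=O(s^\beta e^{-\ell L}).$$
The bracket is at least $(2L)^\beta$. Divide by it and by $s^\beta$, and expand $(1+\sigma_1/s)^\beta$:
$$\sum_{k\ge0}\binom\beta ks^{-k}\int(\eta-\tilde\eta)\,b\,\mathsf C_1\nu_1^{-\beta}\sigma_1^{k+1}d\omega=O(e^{-\ell L}).$$
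An exponentially small convergent power series in $1/s$ has zero coefficients. Since $\beta$ is not an integer, no binomial coefficient vanishes. This proves (4).

By (4) and the Weierstrass approximation theorem, the finite signed measure $(\eta-\tilde\eta)b\,\mathsf C_1\sigma_1\nu_1^{-\beta}d\omega$ has zero push-forward under $\sigma_1$. An injective Borel map sends Borel sets to Borel sets. So if $\sigma_1$ is injective, the measure itself is zero, and $\eta=\tilde\eta$ almost everywhere. ∎

**Proof of Corollary 2.** The admissible $\eta$ form a compact metrizable set in the weak-∗ topology of $L^\infty$. Fix a metric, and let $\mathcal K_j$ be the compact set of pairs at distance at least $1/j$. Let $\mathcal O_j\subset C[0,1]$ consist of the profiles that give different traces for every pair in $\mathcal K_j$.

For each large real $s$, dominated convergence shows that (8) is jointly continuous in $(\eta,\varphi)$. Compactness of $\mathcal K_j$ then shows that $\mathcal O_j$ is open. By Baire's theorem, it suffices to prove that $\mathcal O_j\cap C^\infty$ is dense in $C^\infty$.

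Fix an integer $n\ge1$. If $\eta\ne\tilde\eta$, the integral in (4) is nonzero for some $k$ and some exponent $\alpha\in(n,n+1)$. Otherwise, by analyticity in $\alpha$, all moments in $(\nu_1,\sigma_1)$ of $(\eta-\tilde\eta)b\,\mathsf C_1\sigma_1d\omega$ would vanish. The injectivity hypothesis excludes this.

Nonvanishing of one such integral is a weak-∗ open condition. So finitely many distinct $\alpha_l\in(n,n+1)$ serve for all of $\mathcal K_j$. By Theorem 1, $\varphi_0+\delta\sum_l\mu^{\alpha_l}\in\mathcal O_j$ for every polynomial $\varphi_0$ and every $\delta\ne0$.

These profiles are dense in $C^n[0,1]$. As $\mathcal O_j$ is open, its smooth elements are also dense in $C^n[0,1]$. Since $n$ is arbitrary, the proof is complete. ∎

## 4. Proof of Theorem 3

Now $\Phi_0=E_2$ and $\Phi_1=\zeta$. In this section write $q=Q[E_2]$ and $r=Q[\zeta]$, so that
$$\mathcal F(s,z)=\mathcal M_z(q+zr).$$
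As $s\to\infty$, $q$ stays bounded and $r/s$ converges uniformly to a function $r^\infty\ge0$ with $\int r_1^\infty>0$. By $(*)$ and rationality, $\hat a\mathcal F-\hat{\tilde a}\tilde{\mathcal F}$ is independent of $z\in\mathbb C$.

### 4.1 Case (a)

There is one layer, so $M>0$ is a scalar. Put $H=A_1-K$ and $G(s)=\langle1,H^{-1}1\rangle$. Then $H^{-1}1\to1/A_1$ uniformly as $s\to\infty$. The rank-one resolvent formula gives
$$\mathcal F(s,z)=(\text{polynomial in }z)-\frac{zM}{1+zMG}\,\langle p-zM1,H^{-1}1\rangle\,\langle H^{-1}1,q+zr\rangle.$$
At $z_*=-1/(MG)$, the first pairing is $1+\langle p,H^{-1}1\rangle\geq1$. The second tends to $-\infty$ as $s\to\infty$. So for large $s$, $z_*$ is a pole, and it is the only finite pole.

The two samples must have the same pole, so $MG=\tilde M\tilde G$ for large $s$. Both $G$ and $\tilde G$ tend to $L/A_1$. Hence $M=\tilde M$ and $G=\tilde G$.

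By (9), $H(s)=H_e(s)+\mathcal L(s)PP^\top$, where $H_e-A_1$ is an *entire* family of compact operators and
$$\mathcal L(s)=\int w_1\kappa_1^2(1+\eta)\log(s+\sigma_1)\,d\omega.$$
Let $Z$ be the orthogonal projection onto functions of mean zero. Then $ZH=ZH_e$ and $HZ=H_eZ$. The Schur complement formula gives
$$\frac1{G}=\mathcal L+\frac1{L^2}\Big(\langle1,H_e1\rangle-\big\langle ZH_e1,(ZH_eZ)^{-1}ZH_e1\big\rangle\Big),$$
with the inverse taken on the range of $Z$. By the analytic Fredholm theorem, the term in parentheses is meromorphic on all of $\mathbb C$.

Let $\varrho$ be the push-forward of $w_1\kappa_1^2(\eta-\tilde\eta)d\omega$ under $\sigma_1$. Since $G=\tilde G$, the function
$$\mathcal L(s)-\tilde{\mathcal L}(s)=\int\log(s+y)\,d\varrho(y),\qquad s\notin(-\infty,0],$$
extends meromorphically to $\mathbb C$. Its jump across the negative axis at $-y$ is $2\pi i\varrho([0,y))$ whenever $y$ is not an atom of $\varrho$. So $\varrho([0,y))=0$ for all but countably many $y>0$. Hence $\varrho=0$, and $\eta=\tilde\eta$ almost everywhere. ∎

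### 4.2 Case (b)

Write $\sigma=\sigma_1$, $(\rho_1,\rho_2)=(1,\rho)$, $D=\operatorname{diag}(L_1,L_2)$ and $\gamma_k=\int\gamma\sigma^kd\omega$. The differences $q-\tilde q$ and $p-\tilde p$ are uniformly negligible. By Lemma 5, $\mathcal F-\tilde{\mathcal F}$ is negligible at $z=0$, and hence at every $z$. Below, $z>0$.

**Step 1: the first two moments.** We have
$$r^\infty_1(x)=\frac{2L\int w_1\sigma\,d\omega-(L+x)\gamma_1}{\nu_1^2},\qquad r_2^\infty(x)=\frac\rho{\nu_2}\Big(\frac x{\nu_2}+\frac L{\nu_1}\Big)\gamma_1.$$
Let $U=R_z(q+zr)$ and $\bar r=P^\top r^\infty$. As $s\to\infty$, uniformly in $x$,
$$\frac U{sz}\to V:=(A+zPMP^\top)^{-1}r^\infty .$$
Applying $P^\top$ to the equation for $V$ gives
$$P^\top V=(A+zDM)^{-1}\bar r,\qquad AV=r^\infty-PD^{-1}(\bar r-AP^\top V). \tag{13}$$
Also $\mathcal F/(sz)\to A_1V_1(L)$, so $V_1(L)=\tilde V_1(L)$. Letting $z\to0$ gives $\gamma_1=\tilde\gamma_1$, and hence $r^\infty=\tilde r^\infty$.

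If $\gamma\equiv0$ or $\gamma\equiv w_1$, then $\gamma-\tilde\gamma$ has one sign, and we are done. Otherwise $\gamma_1>0$ and $M$ is invertible.

By (13), $e_1\cdot(A+zDM)^{-1}\bar r$ is the same for both samples. Write $M=M^0-\gamma_2\mathbf n\mathbf n^\top$, where $\mathbf n=(1/\nu_1,-\rho/\nu_2)$ and $M^0$ is diagonal and independent of $\gamma$. With $B=A+zDM^0$,
$$e_1\cdot(A+zDM)^{-1}\bar r=e_1\cdot B^{-1}\bar r+\frac{z\gamma_2\,(e_1\cdot B^{-1}D\mathbf n)(\mathbf n\cdot B^{-1}\bar r)}{1-z\gamma_2\,\mathbf n\cdot B^{-1}D\mathbf n}. \tag{14}$$
The diagonal entries of $B$ are
$$B_{ii}=A_i\Big(1+z\,\frac{\rho_iL_i}{\nu_i}\,\frac{\int \mathsf C_1\sigma^2}{\int \mathsf C_1\sigma}\Big).$$
They are not proportional as functions of $z$, because the optical thicknesses differ. Since $\bar r_1>0$, we can choose $z>0$ with $\mathbf n\cdot B^{-1}\bar r\ne0$. Then (14) is injective in $\gamma_2$. So $\gamma_2=\tilde\gamma_2$, and therefore $M=\tilde M$ and $r=\tilde r$.

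**Step 2: the remaining moments.** Apply (11) with $f=q+zr$. It shows that $\langle W,(\tilde K-K)U\rangle$ is negligible. Write $W=A^{-1}p^\circ+W'$, so that
$$W'=\tilde R_z\big[\tilde p-p^\circ-zPMe_1+(\tilde K-zPMP^\top)A^{-1}p^\circ\big].$$
By §2.2, $W'\to Pv$ uniformly, where $v=-z(A+zMD)^{-1}Me_1$. The weighted estimate in the proof of Lemma 5 shows that $\langle p^\circ,(\tilde K-K)U\rangle$ is negligible. Thus $\langle W',(\tilde K-K)U\rangle$ is negligible.

Suppose $\gamma\ne\tilde\gamma$. Since $\sigma$ is bounded and injective, there is a least $k\ge0$ with $h_*:=\gamma_{k+2}-\tilde\gamma_{k+2}\ne0$. The function
$$\mathcal H(t)=\int(\gamma-\tilde\gamma)\sigma^2e^{-\sigma t}d\omega$$
satisfies $|\mathcal H(t)|\le Ct^k$ for $t\ge0$, and $\mathcal H(t)\sim h_*(-t)^k/k!$ as $t\to0$. Moreover,
$$(\tilde K-K)_{ij}(x,y)=(-1)^{i+j}\frac{\rho_i\rho_j}{\nu_i\nu_j}\int_0^1e^{-s(x/\nu_i+y/\nu_j)/\mu}\,\mathcal H\Big(\frac{\rho_ix/\nu_i+\rho_jy/\nu_j}\mu\Big)\frac{d\mu}\mu.$$
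Substitute $x=\mu\nu_ix'/s$ and $y=\mu\nu_jy'/s$. Dominated convergence gives
$$s^{k+1}\langle W',(\tilde K-K)U\rangle\to\frac{(-1)^kh_*z}{2\,k!}\sum_{i,j}(-1)^{i+j}N_{ij}\,v_iV_j(0),$$
where
$$N_{ij}=\rho_i\rho_j\int_0^\infty\!\!\int_0^\infty e^{-x'-y'}(\rho_ix'+\rho_jy')^kdx'dy'>0.$$
The left side tends to zero, so the sum vanishes for every $z>0$.

Now let $z\to\infty$. Since $M$ is invertible, $v\to-e_1/L$ and $P^\top V\to0$. By (13), $A_iV_i(0)$ tends to $r_i^\infty(0)$ minus the mean of $r_i^\infty$. The function $r_1^\infty$ is strictly decreasing and $r_2^\infty$ is strictly increasing. So the limiting values satisfy $V_1(0)>0>V_2(0)$, and the sum tends to
$$-L^{-1}\big(N_{11}V_1(0)-N_{12}V_2(0)\big)<0.$$
This is a contradiction. ∎

## 5. Proof of Theorem 4

Constants in this section are independent of $L=1/\varepsilon$, $\gamma$ and $N$.

Formula (6) defines $K$ on two half-lines $X=\mathbb R_+\sqcup\mathbb R_+$. The operator for the finite sample is its compression, and we extend functions on the sample by zero. Write $K=K^0-J$, where $K^0$ corresponds to $\gamma=0$ and
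$$J_{ij}(x,y)=(-1)^{i+j}\int\gamma\kappa_i\kappa_jE_1(\lambda_ix+\lambda_jy)\,d\omega.$$
Since $\sigma_i\ge\sigma_-$, every kernel decays exponentially in the path length when $\operatorname{Re}s\ge-\sigma_-/2$. Let $d$ be the depth: $d=L-x$ in layer 1 and $d=L+x$ in layer 2.

### Step 1: thermal waves are damped

We claim that for every sufficiently small $c_0>0$, all real $\xi$, and $\vartheta=c_0\min(1,|\xi|^{1/2})$,
$$\|e^{\vartheta d}(A-K(i\xi))^{-1}e^{-\vartheta d}\|_{L^2\to L^2}\le CL^2 \tag{15}$$
on the finite sample. The proof is a Combes–Thomas argument.

The kernel $K(0)$ is nonnegative and symmetric, and its row integrals on $X$ equal $A_i$. Therefore
$$\mathcal E(f):=\langle\bar f,(A-K(0))f\rangle=\tfrac12\iint_{X^2}K(0)(x,y)\,|f(x)-f(y)|^2.$$
The direct kernel is bounded below for $1\le|x-y|\le2$. Telescoping over $O(L)$ steps of each such length gives
$$\mathcal E(f)\ge cL^{-2}\|f\|_2^2 \tag{16}$$
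for $f$ supported in the sample.

Let $K'=-\partial_sK(0)$. Its kernel is obtained by replacing each $E_1(\zeta)$ in $K(0)$ by a quantity between $e^{-\zeta}/\sigma_+$ and $e^{-\zeta}/\sigma_-$. So its row integrals are bounded below. Using $e^{-\zeta}\le(1+\zeta)E_1(\zeta)$ and Cauchy–Schwarz,
$$\langle\bar f,K'f\rangle\ge c\|f\|_2^2-\tfrac12\iint K'|f(x)-f(y)|^2\ge c\|f\|_2^2-C\mathcal E(f)^{1/2}\|f\|_2.$$
The kernel $(d(x)-d(y))K(0)(x,y)$ is antisymmetric. Antisymmetrizing and applying Cauchy–Schwarz bounds its quadratic form by $C\mathcal E(f)^{1/2}\|f\|_2$. Taylor expansion in $(\xi,\vartheta)$ now gives
$$
\begin{aligned}
\langle\bar f,e^{\vartheta d}(A-K(i\xi))e^{-\vartheta d}f\rangle={}&\mathcal E(f)+i\xi\langle\bar f,K'f\rangle\\
&+O\big(\vartheta\mathcal E(f)^{1/2}\|f\|_2+(\vartheta^2+\xi^2)\|f\|_2^2\big).
\end{aligned}
$$
Its modulus is at least $\frac14\mathcal E(f)+(c|\xi|-C\xi^2-C\vartheta^2)\|f\|_2^2$. With (16), this proves (15) for $|\xi|\le\xi_0$, if $\xi_0$ and $c_0$ are small.

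For $|\xi|\ge\xi_0$ and $1\le x\le2$, oscillation in
$$E_1(\lambda_ix)=\int_1^\infty e^{-\kappa_ixt}e^{-i\xi xt/\nu_i}\,\frac{dt}t$$
gives $|E_1(\lambda_ix)|\le E_1(\kappa_ix)-c$. Thus the row integrals of $|K(i\xi)|$ are at most $(1-c)A_i$. Conjugation by $e^{\vartheta d}$ changes the operator by $O(\vartheta)$. The Schur test proves (15) in this range too.

### Step 2: a matrix attached to the interface

On even extensions to $\mathbb R$, the operator $A_i-K^0_{ii}$ is the Fourier multiplier
$$m_i(\zeta,s)=A_i-\int w_i\kappa_i^2\int_{-1}^1\frac{d\mu}{\lambda_i+i\mu\zeta}\,d\omega.$$
For small $s$, this function is even and holomorphic in a strip around the real axis, and it tends to $A_i$ at infinity. At $s=0$ it has a double zero at $\zeta=0$ and is positive at all other real points.

Choose $\delta>0$ small, and then $s_0\in(0,1)$ small. By Weierstrass preparation in $\zeta^2$, for $|s|\le s_0$ and $|\operatorname{Im}\zeta|\le2\delta$,
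$$\frac1{m_i}=\frac{b_i(s)}{\zeta^2+k_i(s)^2}+n_i(\zeta,s).$$
Here $b_i$ and $k_i^2$ are holomorphic, $k_i(0)=0$ and $|k_i|\le\delta/2$. The function $n_i$ is bounded, holomorphic and even in $\zeta$.

Let $X_\pm$ be the spaces of functions on $X$ with norms $\|f\|_\pm=\|e^{\pm\delta x}f\|_2$. Define $\mathcal G(s):X_+\to X_-$, on even extensions, as convolution with $-b_i\sinh(k_i|x|)/(2k_i)$ plus the multiplier $n_i$. The multiplier $n_i$ is bounded on both $X_+$ and $X_-$.

The operator $\mathcal G$ is symmetric and holomorphic in $s$. It is the mean of the multipliers $1/m_i$ taken on the two lines $\operatorname{Im}\zeta=\pm\delta$. Hence
$$\mathcal G(A-K^0)f=f\quad\text{for compactly supported } f. \tag{17}$$

Define $\Pi(s):\mathbb C^2\to X_-$ by $(\Pi h)_i=h_i\cosh k_ix$, and put $\mathcal G_t=\mathcal G+t\,\Pi\Pi^\top$. The operator $J(s):X_-\to X_+$ is holomorphic in $s$ and linear in $\gamma$. Its norm is at most $C\|\gamma\|_{L^1}$ for $\operatorname{Re}s\ge-\sigma_-/2$.

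We show that $I+\mathcal G_tJ$ is invertible on $X_-$ for a suitable $t$. At $s=0$ we have $J=S^\top S$, where
$$(Sf)(\mu,\omega)=\sqrt{\gamma/\mu}\,\sum_i(-1)^i\kappa_i\int_0^\infty e^{-\kappa_ix/\mu}f_i(x)\,dx.$$
The map $S:X_-\to L^2(d\mu\,d\omega)$ is bounded uniformly in $\gamma$.

If $f\in X_+$ is real and $\Pi(0)^\top f=0$, the Fourier transforms of its even extensions vanish at 0. We can then shift both lines of integration to the real axis, where $m_i\ge0$. This gives $\langle f,\mathcal G(0)f\rangle\ge0$.

Split a general real $f$ into such a function and an element of a fixed two-dimensional complement. Cauchy's inequality shows that for each $\delta'>0$ there is $t$ with
$$\langle f,\mathcal G_t(0)f\rangle\ge-\delta'\|f\|_+^2.$$
So we can fix $t$ such that $I+S\mathcal G_t(0)S^\top\ge\frac12$ for all $\gamma$. Then, at $s=0$,
$$(I+\mathcal G_tJ)^{-1}=I-\mathcal G_tS^\top(I+S\mathcal G_tS^\top)^{-1}S$$
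is uniformly bounded. After decreasing $s_0$, the inverse is uniformly bounded for $|s|\le s_0$.

Define
$$Y(s)=\Pi^\top J(I+\mathcal G_tJ)^{-1}\Pi=\sum_{k\ge0}Y_k(\gamma)s^k.$$
This matrix is symmetric, holomorphic, uniformly bounded, and real for real $s$. It is continuous in $\gamma\in L^1$ and independent of $L$.

### Step 3: the measurements see only this matrix

Fix $s=i\xi$, and normalize $\hat\phi(i\xi)$ to have norm 1 in $L^1(\mathsf C_1d\mu\,d\omega)$. Then $e^{cd}q$ and $e^{cd}\tilde p$ are bounded in $L^2$. On the finite sample put $U=(A-K)^{-1}q$ and $W=(A-\tilde K)^{-1}\tilde p$. By (15), with $c_0\le\delta$ small,
$$\|U\|_2+\|W\|_2\le CL^2,\qquad \|U\|_-+\|W\|_-\le CL^2e^{-\vartheta L}. \tag{18}$$
Identity (11) with $z=0$ is also valid at this $s$. It gives
$$A_1(\hat\Theta-\hat{\tilde\Theta})=-\langle W,(J-\tilde J)U\rangle+O(L^2e^{-cL}). \tag{19}$$
For $|\xi|\ge s_0/2$, this is $O(L^4e^{-cL})$ by (18).

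Let $|\xi|\le s_0/2$, and put $f=(A-K)U$ on all of $X$. This function equals $q$ in the sample and $-KU$ outside it. So $\|f\|_-\le CL^2e^{-cL}$. By (17),
$$U=\mathcal Gf-\mathcal GJU.$$
For an even function $f$,
$$\int_{\mathbb R}\frac{\sinh k|x-y|}{2k}f(y)\,dy=\cosh kx\int_0^\infty\frac{\sinh ky}kf(y)\,dy+\int_0^x\frac{\sinh k(x-y)}kf(y)\,dy.$$
The last operator is bounded on $X_-$ when $|k|\le\delta/2$. Thus $\mathcal Gf$ is within $CL^2e^{-cL}$ of the range of $\Pi$.

The same argument applies to $W$. So there are $h,\tilde h\in\mathbb C^2$ such that, up to errors $O(L^2e^{-cL})$ in $X_-$,
$$U=\Pi h-\mathcal G_tJU,\qquad W=\Pi\tilde h-\mathcal G_t\tilde JW. \tag{20}$$
By (18), decreasing $c_0$ if necessary, $|h|+|\tilde h|\le CL^2e^{-\vartheta L}$. Up to errors of the same size as in (20), we also have $\Pi^\top JU=Yh$ and $\Pi^\top\tilde JW=\tilde Y\tilde h$.

Now use (20) to replace $W$ in $\langle W,JU\rangle$ and $U$ in $\langle\tilde JW,U\rangle$. The terms containing $\mathcal G_t$ cancel by symmetry. This leaves
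$$\langle W,(J-\tilde J)U\rangle=\tilde h\cdot(Y-\tilde Y)h+O(L^4e^{-cL}).$$
If the first $N$ Taylor coefficients agree, Cauchy's estimates give $|Y-\tilde Y|\le C(C|\xi|)^N$. Hence, for every real $\xi$, (19) is bounded by
$$CL^4\Big(\sup_{y>0}\,(Cy)^Ne^{-2c_0L\sqrt y}+e^{-cL}\Big)\le CL^4(CN/L)^{2N}.$$

For $\operatorname{Re}s\ge0$ we have $|K(s)|\le K(0)$ pointwise. By (16), the resolvent is therefore bounded and holomorphic in the right half-plane and continuous up to the imaginary axis. Plancherel's theorem and Minkowski's inequality now give (5).

### Step 4: the consequences

Statement (i) is the Borsuk–Ulam theorem applied to the map $(Y_0,\dots,Y_{N-1})$ with values in $\mathbb R^{3N}$. This use of that theorem is standard in the theory of nonlinear widths [11].

For (ii), choose a small smooth bump $\chi\ge0$ in the given interval, equal to a positive constant on a subinterval. Place there $3N+1$ disjoint rescaled copies $\psi_j$ of a fixed smooth bump of height 1, each of width comparable to $1/N$. For $\theta$ on the boundary of the cube $[-1,1]^{3N+1}$, put
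$$1-\eta_\theta=\chi+c'N^{-n}\sum_j\theta_j\psi_j.$$
For small fixed $c'$, these coefficients are admissible and uniformly bounded in $C^n$. Antipodal pairs are at uniform distance $2c'N^{-n}$. Apply (i) with $N=\lfloor c''/\varepsilon\rfloor$ and $c''$ small. The right side of (5) is then at most $e^{-c/\varepsilon}$ for small $\varepsilon$. ∎

## References

1. P. Chen, I. M. Gamba, Q. Li, A. Nair, *Stability of the reconstruction of the heat reflection coefficient in the phonon transport equation*, arXiv:2512.24394.
2. C. Hua, X. Chen, N. K. Ravichandran, A. J. Minnich, *Experimental metrology to obtain thermal phonon transmission coefficients at solid interfaces*, Phys. Rev. B 95 (2017); arXiv:1612.08401.
3. I. M. Gamba, Q. Li, A. Nair, *Reconstructing the thermal phonon transmission coefficient at solid interfaces in the phonon transport equation*, SIAM J. Appl. Math. 82 (2022).
4. Q. Li, W. Sun, *Unique reconstruction of the heat-reflection indices at solid interfaces*, SIAM J. Math. Anal. 54 (2022).
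5. M. Machida, M. Yamamoto, *Global Lipschitz stability in determining coefficients of the radiative transport equation*, Inverse Problems 30 (2014), 035010.
6. R.-Y. Lai, Q. Li, G. Uhlmann, *Inverse problems for the stationary transport equation in the diffusion scaling*, SIAM J. Appl. Math. 79 (2019).
7. H. Zhao, Y. Zhong, *Instability of an inverse problem for the stationary radiative transport near the diffusion limit*, SIAM J. Math. Anal. 51 (2019).
8. E. Demattè, A. Felisi, A. Rüland, J. J. L. Velázquez, *Instability estimates for the recovery of absorption in the diffusive regime of radiative transfer*, arXiv:2605.20899.
9. J. Lehner, G. M. Wing, *On the spectrum of an unsymmetric operator arising in the transport theory of neutrons*, Comm. Pure Appl. Math. 8 (1955).
10. *NIST Digital Library of Mathematical Functions*, §8.19.
11. R. DeVore, R. Howard, C. Micchelli, *Optimal nonlinear approximation*, Manuscripta Math. 63 (1989).
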